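\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ringO}{\mathcal{O}}
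\newcommand{\norm}{\mathrm{N}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Low-Lying Zeros of $L$-functions of Hilbert Modular Forms via the Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hilbert modular forms, 1-level density, spectral gap, Rankin-Selberg convolutions}
\subjclass[2020]{Primary 11F41, 11M50; secondary 11F30, 11F66, 11F72}

\begin{abstract}
We give a short proof of the theorem of Hamieh and Wong on the 1-level density of $L$-functions of Hilbert modular forms over an arbitrary totally real field, under the generalised Riemann hypothesis. The proof uses no trace formula, Kloosterman sums, Bessel functions, or estimates for sums over units. These are replaced by one $L^2$-estimate, which follows from the product formula and the spectral gap. The argument gives a larger support in the weight aspect, and it also applies to Rankin-Selberg convolutions.
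\end{abstract}

\maketitle

\section{Introduction}

The comparison between zeros of $L$-functions and eigenvalues of random matrices goes back to Montgomery and Dyson. Near the central point it takes the form of the density conjecture of Katz and Sarnak \cite{KS}, according to which the low-lying zeros in a natural family follow the law of a classical compact group.

For holomorphic newforms over $\mathbb{Q}$, the conjecture was confirmed for restricted test functions by Iwaniec, Luo, and Sarnak \cite{ILS}, under the generalised Riemann hypothesis (GRH). Liu and Miller \cite{LM} carried their method over to Hilbert modular forms of parallel weight at least $4$ over fields of narrow class number one. Hamieh and Wong \cite{HW} then treated all totally real fields and all even weights, using the Petersson formula of Trotabas \cite{Tr}. Related families are studied by Shin-Templier \cite{ST}, Lesesvre \cite{Le}, and, with central values as weights, Wei-Yang-Zhao \cite{WYZ}. The purpose of this article is to prove the main theorem of \cite{HW} by a simpler method.

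For an $L$-function $L(s,\pi)$ with analytic conductor $c_\pi$ and non-trivial zeros $\frac12+i\gamma$, and an even Schwartz function $\phi$, put
$$
D(\pi;\phi)=\sum_{\gamma}\phi\Big(\frac{\gamma}{2\pi}\log c_\pi\Big).
$$
Fix a totally real field $F$ of degree $n$. Given $k\in 2\mathbb{N}^n$ and a square-free ideal $\n$, write $\norm(k)=\prod_j k_j$, let $\Pi_k(\n)$ be the set of primitive forms of weight $k$, level $\n$, and trivial character, and let $\cF_k(\n)=\bigcup_{\m\mid\n}\Pi_k(\m)$.

\begin{thm}\label{thm:main1}
Fix $\sigma,\delta>0$ and an even Schwartz function $\phi$ with $\widehat\phi$ supported in $[-\sigma,\sigma]$. Let $\norm(k)\norm(\n)\to\infty$, with $k\in2\mathbb{N}^n$ and $\n$ square-free, subject to
\begin{equation}\label{range}
\big(\norm(\n)\norm(k)^2\big)^{\sigma}\le\big(\norm(\n)\norm(k)\big)^{\frac32-\delta}.
\end{equation}
Assume GRH for $L(s,\f)$ and $L(s,\Sym^2\f)$, $\f\in\cF_k(\n)$. Then
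$$
\frac1{|\Pi_k(\n)|}\sum_{\f\in\Pi_k(\n)}D(\f;\phi)\longrightarrow \widehat\phi(0)+\frac12\phi(0)=\int_{-\infty}^\infty\phi(x)W(\mathrm{O})(x)\,dx,
$$
where $W(\mathrm{O})=1+\frac12\delta_0$.
\end{thm}

This contains \cite[Theorem 1.1]{HW}. Indeed, write $R_0=\norm(\n)\norm(k)^2$. The condition there is $\sigma<u$, where $R_0^u=\norm(\n)^{3/2}\norm(k)^{4/3}$. It forces $\sigma<\frac32$, so $R_0^\sigma$ is bounded by both $\norm(\n)^{3/2}\norm(k)^{4/3}$ and $\norm(\n)^\sigma\norm(k)^3$. The geometric mean of these bounds with weights $\frac{19}{20}$ and $\frac1{20}$ gives \eqref{range} with $\delta=\frac1{20}(\frac32-\sigma)$. For fixed level, the admissible support grows from $(-\frac23,\frac23)$ to $(-\frac34,\frac34)$.

The same proof handles the convolutions of \cite[Theorem 1.2]{HW}, with no condition on the class number or on dihedral forms.

\begin{thm}\label{thm:main2}
Fix $\g\in\Pi_{k'}(\n')$ with $\n'$ square-free. Let $\sigma,\delta,k,\n$ be as in Theorem \ref{thm:main1}, with $(\n,\n')=1$, and let $\widehat\phi$ be supported in $[-\frac\sigma2,\frac\sigma2]$. Assume GRH for $L(s,\f\times\g)$ and $L(s,\Sym^2\f)$, $\f\in\cF_k(\n)$. Then
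$$
\frac1{|\Pi_k(\n)|}\sum_{\f\in\Pi_k(\n)}D(\f\times\g;\phi)\longrightarrow\int_{-\infty}^\infty\phi(x)W(\mathrm{Sp})(x)\,dx,
\qquad W(\mathrm{Sp})(x)=1-\frac{\sin 2\pi x}{2\pi x}.
$$
\end{thm}

\begin{remark}
We use no instance of GRH beyond those used in \cite{HW}. There too the hypothesis is applied at every level dividing $\n$; see \cite[Lemma 5.4]{HW}. GRH for $L(s,\Sym^2\f)$ is not listed in the statement of \cite[Theorem 1.2]{HW}, but it enters the proof through that lemma. We do not need GRH for $\zeta_F(s)$ or $L(s,\Sym^2(\f\times\g))$.
\end{remark}

The earlier proofs expand a Petersson sum $\Delta(\fa,\fb)$ into Kloosterman sums and Bessel functions, and then sum over moduli, units, and ideal classes. However, only a mean-square bound in $\fb$ is needed, and this can be obtained directly (Proposition \ref{prop:orth}). We cut off a single Fourier mode near the cusp. The resulting automorphic function is nearly holomorphic, so the spectral gap places it near its holomorphic projection, whose coefficients are proportional to $\Delta(\fa,\fb)$. Parseval's identity finishes the estimate. The gap is automatic at places with $k_j\ge4$. At places with $k_j=2$ it comes from the theorem of Gelbart and Jacquet \cite{GJ}, which is already needed to continue $L(s,\Sym^2\f)$. A second simplification is that we construct no basis of oldforms and no Petersson formula for newforms.

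Several of these ideas are borrowed. Correcting a cut-off holomorphic function by an $L^2$-estimate is the method of H\"ormander \cite{Ho} and Tian \cite{Ti}, and a spectral gap is used to study Bergman kernels near cusps in \cite{AMM}. Combining Parseval's identity with a covering count follows Iwaniec \cite[Lemma 2.10 and Theorem 3.2]{Iw}. Qualitative orthogonality relations were proved without Kloosterman sums, by a different argument, in \cite{KST} and \cite{Ku}. The identity in Lemma \ref{lem:weights} is known from \cite{ILS,LM,HW}, although we prove it differently. The removal of harmonic weights by a truncated symmetric square series is taken from \cite{ILS}. For convolutions, we average the prime squares over the family, as Due\~nez and Miller \cite{DM} do.

Throughout, $\epsilon>0$ is arbitrarily small, and implied constants may depend on $F,\phi,\sigma,\delta,\g$, and $\epsilon$.

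\section{A general explicit formula}\label{sec:EF}

Let $L(s,\pi)$ be an entire self-dual $L$-function of degree at most $4$ over $F$, in the sense of \cite[Ch. 5]{IK}. Suppose that its gamma parameters are non-negative and that its local roots satisfy $|\alpha_i(\p)|\le1$. For large $R$, put
$$
t_\pi(\p^j)=\sum_i\alpha_i(\p)^j,\qquad
\beta(\p^j)=\frac{2\log\norm(\p)}{\norm(\p)^{j/2}\log R}\,\widehat\phi\Big(\frac{j\log\norm(\p)}{\log R}\Big).
$$
For $R=c_\pi$, the explicit formula \cite[Theorem 5.12]{IK} and Stirling's formula give
$$
D(\pi;\phi)=\widehat\phi(0)-\sum_{\p}\sum_{j\ge1}t_\pi(\p^j)\beta(\p^j)+O\Big(\frac1{\log R}\Big).
$$
The terms with $j\ge3$ contribute $O(1/\log R)$, and so does any single prime. An ideal $\fr$ of norm at most $R$ has $o(\log R)$ prime factors. Hence
\begin{equation}\label{EF}
D(\pi;\phi)=\widehat\phi(0)-\sum_{\p\nmid\fr}\big(t_\pi(\p)\beta(\p)+t_\pi(\p^2)\beta(\p^2)\big)+o(1).
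\end{equation}
Mertens' estimate $\sum_{\norm(\p)\le x}\log\norm(\p)/\norm(\p)\sim\log x$ shows that
\begin{equation}\label{beta}
\sum_\p|\beta(\p)|^2\ll1,\qquad\sum_\p|\beta(\p^2)|\ll1,\qquad\sum_\p\frac{|\beta(\p^2)|}{\norm(\p)}\ll\frac1{\log R}.
\end{equation}
For a fixed bounded sequence $t(\p)$, partial summation and $\int_0^\infty\widehat\phi=\frac12\phi(0)$ give
\begin{equation}\label{squares}
\sum_{\norm(\p)\le x}\frac{t(\p)\log\norm(\p)}{\norm(\p)}\sim\pm\log x
\quad\Longrightarrow\quad
\sum_{\p\nmid\fr}t(\p)\beta(\p^2)=\pm\frac12\phi(0)+o(1).
\end{equation}

GRH enters only through two standard bounds \cite[Theorems 5.15 and 5.19]{IK}. The first is $\sum_{\norm(\p)\le x}t_\pi(\p)\log\norm(\p)\ll x^{1/2}\log^2(c_\pi x)$, which by partial summation yields
\begin{equation}\label{GRH1}
\sum_{\p\nmid\fr}t_\pi(\p)\beta(\p)\ll\log^2R\qquad(c_\pi\le R).
\end{equation}
The second is
\begin{equation}\label{GRH2}
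L(s,\pi)^{\pm1}\ll(c_\pi|s|)^\epsilon\qquad(\operatorname{Re}s\ge\tfrac34).
\end{equation}

\section{Preliminaries on Hilbert modular forms}

\subsection{Number field setup}

Let $\ringO_F$, $\fd$, $d_F$, and $\A$ be the ring of integers, different, discriminant, and ad\`ele ring of $F$. Let $\psi$ be the standard character of $F\backslash\A$, equal to $e^{2\pi i x_j}$ at each real place. Put $G=\mathrm{PGL}_2$, and write
$$
b(x,y)=\begin{pmatrix}y&x\\0&1\end{pmatrix},\qquad
r(\theta)=\begin{pmatrix}\cos\theta_j&\sin\theta_j\\-\sin\theta_j&\cos\theta_j\end{pmatrix}_{1\le j\le n},\quad\theta\in(\R/\pi\mathbb{Z})^n.
$$
The matrices $b(x,y)$ form the Borel subgroup $B$. For a square-free ideal $\m$, let $K_0(\m)\subset\prod_{v<\infty}G(\ringO_v)$ be the subgroup with lower left entry divisible by $\m$. Let $U\subset G(\A)$ be the open and closed set of elements
\begin{equation}\label{coords}
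g=b(x,y)r(\theta)\kappa,\qquad x\in\A,\quad y\in\A^\times,\quad\kappa\in K_0(\m),
\end{equation}
and define the height $H(g)=|y|$ on $U$. Normalise the Haar measure of $G(\A)$ to be $|y|^{-1}dx\,d^\times y\,d\theta\,d\kappa$ on $U$. Here $d\theta$ and $d\kappa$ have mass one, as do $F\backslash\A$ and each $\ringO_v^\times$, and $d^\times y_j=dy_j/|y_j|$ at the real places.

Put $X=G(F)\backslash G(\A)$ and $\cC=B(F)\backslash U$. When $F=\mathbb{Q}$, these play the roles of the modular curve and the strip $0\le \operatorname{Re}z<1$. For a function $h$ on $\cC$, extended by zero off $U$, set $\Theta h(g)=\sum_{\gamma\in B(F)\backslash G(F)}h(\gamma g)$. For a function $\varphi$ on $X$, unfolding gives
\begin{equation}\label{unfold}
\int_X\Theta h\cdot\overline\varphi=\int_\cC h\,\overline\varphi.
\end{equation}

\subsection{Hilbert cusp forms}

A function has \emph{type} $(k,\m)$ if $\varphi(gr(\theta)\kappa)=e^{ik\cdot\theta}\varphi(g)$ for $\kappa\in K_0(\m)$. The finite-dimensional space $S_k(\m)\subset L^2(X)$ consists of the cusp forms of this type that are killed by the left-invariant lowering operators
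$$
\cL_j=e^{-2i\theta_j}\Big(-iy_j\frac{\partial}{\partial x_j}+y_j\frac{\partial}{\partial y_j}-\frac1{2i}\frac{\partial}{\partial\theta_j}\Big),\qquad1\le j\le n.
$$
Let
$$
w(y_\infty)=\prod_j\Gamma(k_j-1)^{-1/2}(4\pi y_j)^{(k_j-1)/2}e^{-2\pi y_j}
$$
if all $y_j>0$, and $w(y_\infty)=0$ otherwise. For a non-zero integral ideal $\fa$, define a function on $\cC$, in the coordinates \eqref{coords}, by
$$
e_\fa(g)=e^{ik\cdot\theta}|y|^{1/2}\sum_{\substack{\xi\in F^\times\\(\xi y)\fd=\fa}}w(\xi y_\infty)\psi(\xi x),
$$
where $(\xi y)$ is the ideal of the id\`ele $\xi y$. Each $\cL_j$ kills $e_\fa$. Grouped by ideals, the Fourier expansion of $\varphi\in S_k(\m)$ reads $\varphi=\sum_\fa C_\varphi(\fa)e_\fa$ on $\cC$ (see \cite[Sec. 2]{Sh} or \cite[Sec. 3]{Tr}).

The measure $w^2d^\times y_\infty$ has mass one, so we regard $T=d_F\prod_jy_j$ as a random variable. For $\varphi=\sum_\fa C(\fa)e_\fa$ and $\Phi\ge0$, apply Parseval's identity on $F\backslash\A$ and unfold the sum over $\xi$ against $F^\times\backslash\A^\times$. This gives
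\begin{equation}\label{parseval}
\int_\cC\Phi(H)|\varphi|^2=\sum_\fa|C(\fa)|^2\;\E\,\Phi\big(T/\norm(\fa)\big).
\end{equation}
We have $\E\,T^s=(d_F(4\pi)^{-n})^s\prod_j\Gamma(k_j-1+s)/\Gamma(k_j-1)$ for $s>-1$. Taking $s=1$, and then using Markov's inequality with $s=\epsilon-1$, we get
\begin{equation}\label{tail}
\E\,T=d_F(4\pi)^{-n}\norm(k-1),\qquad\Prob(T\le t)\ll\big(t/\norm(k)\big)^{1-\epsilon}.
\end{equation}

\subsection{Primitive forms and their $L$-functions}\label{sec:prim}

We recall newform theory from \cite{Mi,Sh}. For $\f\in\Pi_k(\fc)$ with $\fc$ square-free, the coefficients $C_\f(\fa)$ are real and multiplicative. If $\p\mid\fc$, then $C_\f(\p^j)=(\pm\norm(\p)^{-1/2})^j$. If $\p\nmid\fc$, then
\begin{equation}\label{hecke}
C_\f(\p^{j+1})=C_\f(\p)C_\f(\p^j)-C_\f(\p^{j-1})\qquad(j\ge1).
\end{equation}
The space $S_k(\m)$ is the orthogonal sum of subspaces $S_\f$, $\f\in\cF_k(\m)$. If $\f$ has level $\fc$, then $S_\f$ is spanned by forms with coefficients $\fa\mapsto C_\f(\fa\ell^{-1})$, one for each $\ell\mid\m\fc^{-1}$. (Coefficients at non-integral ideals are zero.)

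The Ramanujan conjecture holds for $\f$ by \cite{Bl}, so $C_\f(\fa)\ll\norm(\fa)^\epsilon$. The functions $L(s,\f)$, $L(s,\Sym^2\f)$ (see \cite{GJ}), and $L(s,\f\times\g)$ for $\f\ne\g$ satisfy the assumptions of Section \ref{sec:EF}. For $(\fc,\n')=1$, the conductors $c_\f$ and $c_{\f\times\g}$ are constant on $\Pi_k(\fc)$, and
$$
c_\f\asymp\norm(\fc)\norm(k)^2,\qquad c_{\f\times\g}\asymp c_\f^2,\qquad\log c_{\Sym^2\f}\ll\log c_\f.
$$
Put $Z_\m(s,\f)=\sum_{(\ell,\m)=1}C_\f(\ell^2)\norm(\ell)^{-s}$ for $\f\in\cF_k(\m)$. By \eqref{hecke},
\begin{equation}\label{Z}
Z_\m(s,\f)=\frac{L^{\m}(s,\Sym^2\f)}{\zeta_F^{\m}(2s)},\qquad
\sum_{(\fa,\m)=1}\frac{C_\f(\fa)^2}{\norm(\fa)^s}=\zeta_F^{\m}(s)Z_\m(s,\f),
\end{equation}
where the superscript removes the Euler factors at primes dividing $\m$.

\section{Some technical lemmas}

We write $Q_\m=\norm(\m)\norm(k)$, and we let $\pr$ be the orthogonal projection of $L^2(X)$ onto $S_k(\m)$. With $\varphi$ running over an orthonormal basis of $S_k(\m)$, put
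$$
\Delta(\fa,\fb)=\sum_\varphi\overline{C_\varphi(\fa)}\,C_\varphi(\fb).
$$

\subsection{Orthogonality in mean square}

This subsection is unconditional. The first lemma describes how $\cC$ covers $X$.

\begin{lemma}\label{lem:geom}
{\rm(i)} If $g,\gamma g\in U$ with $\gamma\in G(F)$ and $\gamma\notin B(F)$, then $H(g)H(\gamma g)\le\norm(\m)^{-2}$.

\noindent{\rm(ii)} For $Y>0$, we have $\Theta\mathbf{1}_{H>Y}\ll1+(\norm(\m)Y)^{-1}$ everywhere on $X$.
\end{lemma}

\begin{proof}
Write $g=b(x,y)r(\theta)\kappa$ and $\gamma g=b(x',y')r(\theta')\kappa'$, so that
$$
b(x',y')^{-1}\gamma\,b(x,y)=r(\theta'-\theta)\kappa'\kappa^{-1}.
$$
On each side, take the square of the lower left entry divided by the determinant. On the left we get $yy'$ times an element of $F^\times$. The product formula therefore gives
\begin{equation}\label{sines}
H(g)H(\gamma g)\le\norm(\m)^{-2}\prod_j\sin^2(\theta_j'-\theta_j),
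\end{equation}
which proves (i). For (ii), cut $[0,\pi)^n$ into $O(1+(\norm(\m)Y)^{-1})$ cubes of side at most $(\norm(\m)Y)^{1/n}$. Two distinct points of $\cC$ of height greater than $Y$ with the same image in $X$ have their angles in different cubes, by \eqref{sines}.
\end{proof}

The second lemma is the spectral gap. Let $\Omega_j$ be the Casimir operator at the $j$-th real place, normalised to be the positive Laplacian in weight zero. Recall that $L^2(X)$ decomposes into one-dimensional representations, unitary Eisenstein series, and cuspidal representations \cite{GJ2}. On the Eisenstein part, $\Omega_j\ge\frac14$. If the $j$-th component of a cuspidal representation is not a discrete series, then $\Omega_j\ge\frac3{16}$ on it, by \cite[Theorem 9.3]{GJ} (see \cite[Theorem 1]{BB} for a stronger bound).

\begin{lemma}\label{lem:gap}
Let $\Psi$ be a smooth function on $X$ of type $(k,\m)$ that lies in $L^2(X)$ together with all its right derivatives. Then
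$$
\|\Psi-\pr\Psi\|^2\le\frac{16}3\sum_j\|\cL_j\Psi\|^2.
$$
\end{lemma}

\begin{proof}
In weight $k$ we have $\cL_j^*\cL_j=\Omega_j+\frac{k_j}2(\frac{k_j}2-1)$; see \cite[Ch. 2]{Bu}. One-dimensional representations contain no vector of weight $k$. A discrete series containing the weight $k_j$ has $\Omega_j=-\frac l2(\frac l2-1)$, with $l$ even and $2\le l\le k_j$. So on the weight $k$ vectors of each constituent, $\sum_j\cL_j^*\cL_j$ is a scalar that is either $0$ or at least $\frac3{16}$. The value $0$ occurs only in the cuspidal part, and the corresponding vectors of type $(k,\m)$ make up $S_k(\m)$.
\end{proof}

We can now prove our substitute for the Petersson formula.

\begin{prop}\label{prop:orth}
Let $Q=Q_\m$ be sufficiently large, $Q\le P\le Q^{3/2}$, and $\norm(\fa)\le Q^{1/4}$. Then
$$
\sum_{\norm(\fb)\le P}\big|\Delta(\fa,\fb)-\mathbf{1}_{\fa=\fb}\big|^2\ll\norm(\fa)P^2Q^{-3+\epsilon}.
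$$
\end{prop}

\begin{proof}
By \eqref{tail}, there is a constant $c>0$ with $\Prob(T>c\norm(k))\ge\frac12$. Put
$$
Y=\frac{c\norm(k)}P,\qquad Y'=\frac1{\norm(\m)^2Y},\qquad\eta=\Prob\big(T\le2\norm(\fa)Y'\big).
$$
Lemma \ref{lem:geom}(ii) and \eqref{tail} give
\begin{equation}\label{sizes}
\Theta\mathbf{1}_{H>Y}\ll P/Q,\qquad\Theta\mathbf{1}_{H>Y'}\ll1,\qquad\eta\ll\norm(\fa)PQ^{-2+\epsilon}.
\end{equation}
In particular, $\eta\le\frac12$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi(t)=0$ for $t\le1$ and $\chi(t)=1$ for $t\ge2$, and set
$$
h=\chi(H/Y')\,e_\fa,\qquad\Psi=\Theta h.
$$

First, we compute $\pr\Psi$. The random variable $\chi(T/(\norm(\fa)Y'))$ equals $1$ with probability at least $1-\eta$. So its mean $\lambda$ is at least $\frac12$, and its variance is at most $\eta$. By \eqref{unfold} and the polarised form of \eqref{parseval}, $\langle\Psi,\varphi\rangle=\lambda\overline{C_\varphi(\fa)}$ for $\varphi\in S_k(\m)$. Together with \eqref{parseval} itself, this gives
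\begin{equation}\label{proj}
\pr\Psi=\lambda\sum_\fb\Delta(\fa,\fb)e_\fb\quad\text{on }\cC,\qquad\int_\cC|h-\lambda e_\fa|^2\le\eta.
\end{equation}

Next, we show that $\Psi$ is close to $\pr\Psi$. By Cauchy-Schwarz, \eqref{sizes}, and \eqref{unfold}, any $h_1$ that vanishes for $H\le Y'$ satisfies $\|\Theta h_1\|^2\ll\int_\cC|h_1|^2$. This applies to $h$ and its right derivatives. These lie in $L^2(\cC)$, because the derivatives of $\chi(H/Y')$ are bounded, while differentiating $e_\fa$ only changes the weight and multiplies $w$ by polynomials. Thus Lemma \ref{lem:gap} applies to $\Psi$. As $\cL_je_\fa=0$, we have $|\cL_jh|\ll\mathbf{1}_{H\le2Y'}|e_\fa|$. Since $\cL_j$ commutes with $\Theta$, we obtain
\begin{equation}\label{close}
\|\Psi-\pr\Psi\|^2\ll\sum_j\int_\cC|\cL_jh|^2\ll\int_\cC\mathbf{1}_{H\le2Y'}|e_\fa|^2=\eta.
\end{equation}

Finally, we compare Fourier coefficients on the part of $\cC$ where $H>Y$. There $\Psi=h$, since by Lemma \ref{lem:geom}(i) all other terms of $\Theta h$ are evaluated at height less than $Y'$. Hence \eqref{unfold}, \eqref{sizes}, and \eqref{close} give
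$$
\int_\cC\mathbf{1}_{H>Y}|\pr\Psi-h|^2=\int_X\Theta\mathbf{1}_{H>Y}\cdot|\pr\Psi-\Psi|^2\ll\frac PQ\,\eta.
$$
By \eqref{proj}, we may replace $h$ by $\lambda e_\fa$ in this bound, and then \eqref{parseval} turns it into
$$
\lambda^2\sum_\fb\big|\Delta(\fa,\fb)-\mathbf{1}_{\fa=\fb}\big|^2\;\Prob\big(T>\norm(\fb)Y\big)\ll\frac PQ\,\eta\ll\norm(\fa)P^2Q^{-3+\epsilon}.
$$
The probability is at least $\frac12$ when $\norm(\fb)\le P$.
\end{proof}

\subsection{Sums over primitive forms}

We first express $\Delta$ in terms of Hecke eigenvalues.

\begin{lemma}\label{lem:weights}
There is a constant $c_F>0$ such that, with $V_\m=c_F\norm(k-1)\norm(\m)$,
$$
V_\m\,\Delta(\fa,\fb)=\sum_{\f\in\cF_k(\m)}\frac{C_\f(\fa)C_\f(\fb)}{Z_\m(1,\f)}\qquad\text{whenever }(\fa\fb,\m)=1.
$$
\end{lemma}

\begin{proof}
For $\varphi\in S_\f$, $\ell\mid\m^\infty$, and $(\fa,\m)=1$, we have $C_\varphi(\ell\fa)=C_\varphi(\ell)C_\f(\fa)$. So it suffices to show that the functional $\varphi\mapsto C_\varphi(\ringO_F)$ on $S_\f$ has squared norm $1/(V_\m Z_\m(1,\f))$.

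The Eisenstein series $\Theta(H^s)$ has a simple pole at $s=1$ whose residue is a positive constant function \cite{GJ2}. Averaging over right translates by $K_0(\ringO_F)$ shows that this constant is its value for $\m=\ringO_F$ divided by the index $\norm(\m)\prod_{\q\mid\m}(1+\norm(\q)^{-1})$. By \eqref{unfold}, \eqref{parseval}, and \eqref{Z},
$$
\int_X\Theta(H^s)|\varphi|^2=\E(T^s)\,\zeta_F^\m(s)Z_\m(s,\f)\sum_{\ell\mid\m^\infty}\frac{|C_\varphi(\ell)|^2}{\norm(\ell)^s}.
$$
Taking residues and using \eqref{tail}, we find, for a suitable $c_F$, that
\begin{equation}\label{RS}
\|\varphi\|^2=V_\m Z_\m(1,\f)\prod_{\q\mid\m}\big(1-\norm(\q)^{-2}\big)\sum_{\ell\mid\m^\infty}\frac{|C_\varphi(\ell)|^2}{\norm(\ell)}.
\end{equation}

For a prime $\q\mid\m$ of norm $q$, consider the square-summable sequence $v=(C_\f(\q^j)q^{-j/2})_{j\ge0}$, and let $J$ be the right shift. Put $E_\q=\C v$ if $\q$ divides the level of $\f$, and $E_\q=\C v+\C Jv$ otherwise. As $\varphi$ runs over $S_\f$, the sequence $(C_\varphi(\ell)\norm(\ell)^{-1/2})_{\ell\mid\m^\infty}$ runs over $\bigotimes_\q E_\q$. Norms of functionals multiply under tensor products. So by \eqref{RS}, it remains to show that the least length $d$ of a vector in $E_\q$ with initial entry $1$ satisfies $d^2=(1-q^{-2})^{-1}$.

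In the first case $v_j=(\pm q^{-1})^j$, and this is clear. In the second case, \eqref{hecke} says that
$$
v-C_\f(\q)q^{-1/2}Jv=(1,0,0,\dots)-q^{-1}J^2v.
$$
Since $(1,0,0,\dots)$ is orthogonal to the image of the isometry $J$, it follows that
$$
d^2=\dist(v,\C Jv)^2=1+q^{-2}\dist(Jv,\C v)^2=1+q^{-2}d^2.
$$
The last step holds because $v$ and $Jv$ have the same length.
\end{proof}

For a finitely supported sequence $a=(a_\fb)$, write
$$
\|a\|^2=\sum_\fb|a_\fb|^2,\qquad S(\f)=\sum_\fb a_\fb C_\f(\fb),\qquad\cM=\sum_\ell\frac{a_{\ell^2}}{\norm(\ell)}.
$$
Note that $\cM\ll\|a\|$. We now remove the weights $Z_\m(1,\f)^{-1}$.

\begin{lemma}\label{lem:unweighted}
Let $Q=Q_\m$ and $0<\delta\le\frac14$. Assume GRH for $L(s,\Sym^2\f)$, $\f\in\cF_k(\m)$. If $a$ is supported on ideals prime to $\m$ of norm at most $Q^{3/2-\delta}$, then
$$
\sum_{\f\in\cF_k(\m)}S(\f)=V_\m\cM+O\Big(Q^{-\delta/10}\Big(Q\|a\|+\sum_{\f\in\cF_k(\m)}|S(\f)|\Big)\Big).
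$$
Moreover, $|\cF_k(\m)|\ll Q$.
\end{lemma}

\begin{proof}
Both claims are trivial for bounded $Q$, so let $Q$ be large, and put $z=Q^{\delta/2}$. By \eqref{GRH2} and \eqref{Z}, $Z_\m(s,\f)^{\pm1}\ll(Q|s|)^\epsilon$ for $\operatorname{Re}s\ge\frac34$. Moving the contour to $\operatorname{Re}s=-\frac14$, we get
$$
\sum_{\substack{\norm(\ell)\le z\\(\ell,\m)=1}}\Big(\frac1{\norm(\ell)}-\frac1z\Big)C_\f(\ell^2)
=\frac1{2\pi i}\int_{(1)}\frac{Z_\m(1+s,\f)z^s}{s(s+1)}\,ds
=Z_\m(1,\f)\big(1+O(Q^{-\delta/10})\big).
$$
Multiply by $S(\f)/Z_\m(1,\f)$ and sum over $\f$. The right-hand side becomes $\sum_\f S(\f)$, up to the stated error. By Lemma \ref{lem:weights}, the left-hand side becomes
$$
V_\m\sum_{\substack{\norm(\ell)\le z\\(\ell,\m)=1}}\Big(\frac1{\norm(\ell)}-\frac1z\Big)\sum_\fb a_\fb\,\Delta(\ell^2,\fb).
$$
By Cauchy-Schwarz and Proposition \ref{prop:orth} with $P=Q^{3/2-\delta}$, the inner sum is $a_{\ell^2}+O(\|a\|\norm(\ell)Q^{-\delta+\epsilon})$. The error terms contribute $O(\|a\|zQ^{1-\delta+\epsilon})$. The main terms contribute $V_\m\cM+O(Q\|a\|z^{-1/2})$, again by Cauchy-Schwarz. This proves the first claim. For the second, take $a_\fb=\mathbf{1}_{\fb=\ringO_F}$, so that $S(\f)=\cM=1$.
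\end{proof}

As these sums carry no weights, the primitive forms of level $\n$ are isolated by plain M\"obius inversion. The exceptional form allowed below is needed only for Theorem \ref{thm:main2}.

\begin{prop}\label{prop:average}
Let $Q=Q_\n$ be sufficiently large and $0<\delta\le\frac14$. Assume GRH for $L(s,\Sym^2\f)$, $\f\in\cF_k(\n)$. Let $a$ be supported on ideals prime to $\n$ of norm at most $Q^{3/2-2\delta}$. Suppose that $\|a\|\le A$, and that $|S(\f)|\le A$ for all but at most one $\f\in\cF_k(\n)$. Then $\Pi_k(\n)$ is non-empty, and
$$
\frac1{|\Pi_k(\n)|}\sum_{\f\in\Pi_k(\n)}S(\f)=\cM+O(AQ^{-\delta/20}).
$$
\end{prop}

\begin{proof}
An exceptional form has $S(\f)\ll AQ^{3/4}$, by Cauchy-Schwarz and the Ramanujan bound. We claim that for every $\m\mid\n$,
$$
\sum_{\f\in\cF_k(\m)}S(\f)=V_\m\cM+O(AQ^{1-\delta/10}).
$$
If $Q_\m\ge Q^{1-\delta/2}$, then $Q_\m^{3/2-\delta}\ge Q^{3/2-2\delta}$, and Lemma \ref{lem:unweighted} applies. Otherwise $|\cF_k(\m)|$ and $V_\m$ are both $O(Q^{1-\delta/2})$, and the claim is trivial. Multiplying by $\mu(\n\m^{-1})$ and summing over $\m\mid\n$, we get
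$$
\sum_{\f\in\Pi_k(\n)}S(\f)=V^*\cM+O(AQ^{1-\delta/10+\epsilon}),\qquad V^*=V_\n\prod_{\p\mid\n}\big(1-\norm(\p)^{-1}\big)\gg Q^{1-\epsilon}.
$$
The case $a_\fb=\mathbf{1}_{\fb=\ringO_F}$ reads $|\Pi_k(\n)|=V^*+O(Q^{1-\delta/10+\epsilon})$. Dividing gives the result.
\end{proof}

\section{1-level density for $L(s,\f)$: proof of Theorem \ref{thm:main1}}

Let $Q=Q_\n$, and let $R\asymp\norm(\n)\norm(k)^2$ be the common analytic conductor of the forms in $\Pi_k(\n)$. For $\p\nmid\n$, put $a_\p=\beta(\p)$ and $a_{\p^2}=\beta(\p^2)$, and let all other $a_\fb$ vanish. For such primes, $t_\f(\p)=C_\f(\p)$ and $t_\f(\p^2)=C_\f(\p^2)-1$. So \eqref{EF} and \eqref{squares}, with $t(\p)=1$, give
$$
D(\f;\phi)=\widehat\phi(0)+\frac12\phi(0)-S(\f)+o(1),
$$
uniformly for $\f\in\Pi_k(\n)$.

Put $\delta'=\min(\frac\delta3,\frac14)$. By \eqref{range}, for large $Q$ the sequence $a$ is supported on ideals of norm at most $R^\sigma\le Q^{3/2-2\delta'}$. By \eqref{beta}, $\|a\|\ll1$ and $\cM\ll1/\log R$. By \eqref{beta} and \eqref{GRH1}, $S(\f)\ll\log^2R$ for every $\f\in\cF_k(\n)$. Proposition \ref{prop:average} now yields
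$$
\frac1{|\Pi_k(\n)|}\sum_{\f\in\Pi_k(\n)}S(\f)\ll\frac1{\log R}+Q^{-\delta'/20}\log^2R=o(1),
$$
and the theorem follows.\qed

\section{1-level density for $L(s,\f\times\g)$: proof of Theorem \ref{thm:main2}}

For large $Q=Q_\n$ we have $\g\notin\Pi_k(\n)$. Let $R\asymp(\norm(\n)\norm(k)^2)^2$ be the common value of $c_{\f\times\g}$ on $\Pi_k(\n)$, and put $t(\p)=C_\g(\p)^2-2$. For $\p\nmid\n\n'$,
$$
t_{\f\times\g}(\p)=C_\f(\p)C_\g(\p),\qquad t_{\f\times\g}(\p^2)=\big(C_\f(\p^2)-1\big)t(\p).
$$
For these primes, put $a_\p=C_\g(\p)\beta(\p)$ and $a_{\p^2}=t(\p)\beta(\p^2)$, and let all other $a_\fb$ vanish. Since $L(s,\g\times\g)$ has a simple pole at $s=1$, Karamata's Tauberian theorem gives $\sum_{\norm(\p)\le x}C_\g(\p)^2\log\norm(\p)/\norm(\p)\sim\log x$. Hence \eqref{squares} holds with the minus sign, and \eqref{EF} becomes
$$
D(\f\times\g;\phi)=\widehat\phi(0)-\frac12\phi(0)-S(\f)+o(1).
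$$

The sequence $a$ is supported on ideals of norm at most $R^{\sigma/2}\le Q^{3/2-2\delta'}$. As in the previous section, $\|a\|\ll1$, $\cM\ll1/\log R$, and $S(\f)\ll\log^2R$ for every $\f\in\cF_k(\n)$ other than $\g$. By Proposition \ref{prop:average}, the average of $S(\f)$ over $\Pi_k(\n)$ tends to zero. Finally, \eqref{range} implies $\frac\sigma2<1$, so
$$
\int_{-\infty}^\infty\phi(x)W(\mathrm{Sp})(x)\,dx=\widehat\phi(0)-\frac12\int_{-1}^1\widehat\phi(y)\,dy=\widehat\phi(0)-\frac12\phi(0).
$$
This completes the proof.\qed

\end{document}
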